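\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Sharp Eigenvalue Ratio Inequalities for Symmetric $SU(N)$
  Coherent States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Lieb and Solovej proved that the output of a coherent state under the
  universal cloning channel majorizes every other output. We show that
  coherent states are also extremal eigenvalue by eigenvalue. For every
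  $SU(N)$ they minimize the ratio of each output eigenvalue to the
  largest one. For $SU(2)$ they minimize the ratio of each eigenvalue to
  the preceding one, so that the majorization theorem holds for the
  normalized $p$-th powers of the outputs, for all $p>0$. In contrast,
  for $N\geq3$ and at least two input particles the statement about
  $p$-th powers holds only for $p=1$ and in the limiting case $p=\infty$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The expectation values of a density matrix in coherent states form a
classical distribution, the Husimi function. Wehrl \cite{W} conjectured
that its entropy is smallest when the density matrix is itself a coherent
state. This was proved by Lieb \cite{L} for Glauber states, and by Lieb
and Solovej for $SU(2)$ \cite{LS1} and for the symmetric representations
of $SU(N)$ \cite{LS2}. The last two proofs go through a stronger, finite
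dimensional statement, which is the main theorem of \cite{LS2}: under the
channel that clones $M$ bosons into $M+k$, the output of a coherent state
majorizes all other outputs.

Much more is now known about the Husimi function. Uniqueness and
stability of the minimizers are treated in \cite{NRT,GO}, and Zhang has
extended the entropy inequality to all compact connected semisimple
groups (see the account in \cite[Section~1]{Re}). Closest to our subject
is the isoperimetric method of Nicola and Tilli \cite{NT} and Kulikov
\cite{Ku}, which was carried over to the sphere by Frank \cite{Fr} and by
Kulikov, Nicola, Ortega-Cerd\`a and Tilli \cite{KNOT}. It compares
individual level sets. For $SU(2)$ it shows that the decreasing
rearrangement of a Husimi function, divided by that of a coherent state,
is nondecreasing. Hence coherent states remain optimal if the Husimi
function is normalized in any $L^p$ instead of $L^1$.

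For the channels, the results we know of concern sums of eigenvalues.
Abreu \cite{Ab} refined the $SU(2)$ theorem by finding the optimal input
with a prescribed spectrum; for pure inputs this is the theorem of
\cite{LS1}. Reuvers \cite{Re} proved majorization for the channels that
add or remove one box of a Young diagram, and showed that it fails for
general pairs of representations.

Here we compare the eigenvalues one at a time. Let
$\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of an arbitrary
output of the cloning channel. We prove that for all $N$
\begin{equation}\label{eq:introtop}
  \frac{\lambda_n}{\lambda_1}\geq\prod_{i=0}^{j-1}\frac{k-i}{M+k-i}
  \qquad\text{if } n\leq\binom{j+N-1}{N-1},\quad 0\leq j\leq k,
\end{equation}
and that for $N=2$
\begin{equation}\label{eq:introstep}
  \frac{\lambda_{n+1}}{\lambda_n}\geq\frac{k+1-n}{M+k+1-n},
  \qquad 1\leq n\leq k.
\end{equation}
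Coherent states give equality in all these inequalities at once (with the
least admissible $j$ in (\ref{eq:introtop})). The inequalities persist if
the input is entangled with a second system that is kept in the output.
They do not follow from majorization. For $N=2$, $M=1$, $k=3$, for
instance, the coherent output has nonzero eigenvalues proportional to
$(4,3,2,1)$. This sequence majorizes $(4,2,2,2)$, which violates both
(\ref{eq:introtop}) and (\ref{eq:introstep}).

With these bounds we can decide for which Schatten norms, used in place
of the trace to normalize the output, the main theorem of \cite{LS2}
remains true (Theorem~\ref{thm:main}). For $N=2$ it holds for all
$0<p\leq\infty$, and the case $p=1$ is a new proof of the majorization
theorem of \cite{LS1} for these channels. For $N\geq3$ and $M\geq2$ it
holds exactly for $p=1$, which is the result of \cite{LS2} and is not
reproved here, and for $p=\infty$, which is (\ref{eq:introtop}).

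The proofs use that the output eigenvalues are the squared singular
values of multiplication by a polynomial, and that this operation
commutes with the creation operators. Two of the devices have well known
ancestors. We build trial vectors by multiplying an extremal eigenvector
by polynomials, in the spirit of Payne, P\'olya and Weinberger
\cite{PPW}. We also sum a commutation relation over one side of a cut in
the spectrum, as is done for Dirichlet eigenvalues by Harrell and Stubbe
\cite{HS} and for bosonic channels by De Palma, Trevisan and Giovannetti
\cite{DTG}. In our case there are two such sums, for the left and for the
right singular vectors, and the eigenvalue ratios appear when one is
compared with the other.

In the last section we let $k\to\infty$, which returns us to the Husimi
function. Letting $M$ and $k$ grow together we obtain the corresponding
eigenvalue bounds for the Gaussian amplifier.

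\section{Symmetric Representations and Polynomials}\label{sec:reps}

Throughout, $N\geq2$. Let $P_M$ be the symmetrizing projection on
$\bigotimes^M\C^N$. Its range $\cH_M$ carries an irreducible
representation of $SU(N)$ of dimension
$$
d_M=\binom{M+N-1}{N-1}.
$$
We put $d_{-1}=0$. The coherent states are the projections onto the
vectors $\otimes^Mu$ with $|u|=1$. They are unitarily equivalent under
the group, and $\rho_0$ will denote the one with $u=(1,0,\ldots,0)$.

It is convenient to identify $\cH_M$ with the space of homogeneous
polynomials of degree $M$ in $z_1,\ldots,z_N$, in which the monomials
$z^\alpha/\sqrt{\alpha!}$ are orthonormal. The creation and annihilation
operators are then $a_\nu^*=z_\nu$ and $a_\nu=\partial/\partial z_\nu$,
and
\begin{equation}\label{eq:number}
  \sum_{\nu=1}^Na_\nu^*a_\nu=M,\qquad
  \sum_{\nu=1}^Na_\nu a_\nu^*=M+N\qquad\text{on }\cH_M.
\end{equation}
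The state $\rho_0$ is the projection onto $z_1^M$. If $\psi\in\cH_M$ and
$g\in\cH_k$, then $P_{M+k}(\psi\otimes g)$ is the polynomial
$\binom{M+k}{k}^{-1/2}\psi g$.

To each exponent we attach a class of functions $f:[0,\infty)\to\R$,
\begin{align*}
  \cF_p&=\{f\ :\ t\mapsto f(t^{1/p})\text{ is concave}\},
         \qquad 0<p<\infty,\\
  \cF_\infty&=\{f\ :\ f\text{ is nondecreasing}\}.
\end{align*}
Thus $\cF_1$ consists of the concave functions. The definition of
$\cF_\infty$ is the natural limit, since the basic elements
$\min\{1,(t/\tau)^p\}$ of $\cF_p$ tend to step functions as $p\to\infty$.

The Husimi function of a density matrix $\rho$ on $\cH_M$ is
$Q_\rho(u)=\langle\otimes^Mu|\rho|\otimes^Mu\rangle$. We integrate it
with respect to the normalized measure $du$ on the unit sphere of $\C^N$.
The classical statement whose quantum version we are after is the
following.

\begin{thm}[{\bf Wehrl Inequality with $L^p$ Normalization}]
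  \label{thm:classical}
  Suppose that $N=2$ and $0<p\leq\infty$, or that $N\geq2$ and
  $p=\infty$. If $M\geq1$, $\rho$ is a density matrix on $\cH_M$ and
  $f\in\cF_p$ is continuous, then
  $$
  \int f\left(\frac{Q_\rho(u)}{\|Q_\rho\|_{L^p}}\right)du\geq
  \int f\left(\frac{Q_{\rho_0}(u)}{\|Q_{\rho_0}\|_{L^p}}\right)du.
  $$
\end{thm}

We claim no novelty for this statement; for $N=2$ see \cite{Fr,KNOT}. It
will be recovered in Section~\ref{sec:limits} as a limit of our finite
dimensional results, with no use of an isoperimetric inequality.

\section{The Cloning Channels as Multiplication Operators}
\label{sec:channels}

Following \cite{LS2}, for an operator $\rho$ on $\cH_M$ we define an
operator on $\cH_{M+k}$ by
\begin{equation}\label{eq:T}
  \cT^k(\rho)=\sum_{|\beta|=k}\frac{k!}{\beta!}\,
  (a^*)^\beta\rho\,a^\beta
  =\frac{(M+k)!}{M!}\,P_{M+k}(\rho\otimes I)P_{M+k}.
\end{equation}
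By (\ref{eq:number}) the multiple
$\widehat\cT^k=\frac{(M+N-1)!}{(M+k+N-1)!}\cT^k$ preserves the trace. It
is the universal cloning channel of Werner \cite{We}. Our results are
insensitive to this constant.

For $X\geq0$ we write $\lambda_1(X)\geq\lambda_2(X)\geq\cdots$ for the
eigenvalues, repeated according to multiplicity and continued by zeros.
We put $\|X\|_p=(\Tr X^p)^{1/p}$ and $\|X\|_\infty=\lambda_1(X)$.

If $\rho$ is the projection onto a monomial $z^\mu$, then
$\cT^k(\rho)/k!$ is diagonal in the monomial basis, and its entry at
$z^\alpha$ is
\begin{equation}\label{eq:monomial}
  \prod_{\nu=1}^N\binom{\alpha_\nu}{\mu_\nu}.
\end{equation}
For $\rho_0$ this is $\binom{\alpha_1}{M}$. Exactly $d_j$ monomials of
degree $M+k$ have $\alpha_1\geq M+k-j$, so
\begin{equation}\label{eq:coherent}
  \lambda_n(\cT^k(\rho_0))=k!\binom{M+k-j}{M}
  \qquad\text{for } d_{j-1}<n\leq d_j,\quad 0\leq j\leq k,
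\end{equation}
and $\lambda_n(\cT^k(\rho_0))=0$ for $n>d_k$.

The main theorem of Lieb and Solovej \cite[Theorem~4.1]{LS2} says that
\begin{equation}\label{eq:LS}
  \Tr f(\widehat\cT^k(\rho))\geq\Tr f(\widehat\cT^k(\rho_0))
\end{equation}
for all density matrices $\rho$ and concave $f$, and that the inequality
is strict if $M\geq2$, $k\geq1$, $f$ is strictly concave and $\rho$ is
not coherent. We shall use this only for the cases of equality and for
one counterexample.

It costs nothing to include a reference system, that is, an arbitrary
finite dimensional Hilbert space $\cK$ on which the channel does not act.
Let $\rho$ be a density matrix on $\cH_M\otimes\cK$ and write
$\rho=\sum_{b=1}^R|\psi_b\rangle\langle\psi_b|$ with nonzero vectors
$\psi_b$. These are $\cK$-valued homogeneous polynomials of degree $M$.
For each $k\geq0$ define
\begin{equation}\label{eq:A}
  A_k:\cH_k\otimes\C^R\to\cH_{M+k}\otimes\cK,\qquad
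  A_k(g_1,\ldots,g_R)=\sum_{b=1}^Rg_b\psi_b.
\end{equation}
Expanding in the monomial basis of $\cH_k$ gives
$$
A_kA_k^*=\sum_{b=1}^R\sum_{|\beta|=k}\frac1{\beta!}
|z^\beta\psi_b\rangle\langle z^\beta\psi_b|
=\frac1{k!}(\cT^k\otimes\id)(\rho).
$$
Up to the factor $k!$, the output eigenvalues are therefore the numbers
$$
s_n(k)=\lambda_n(A_kA_k^*)=\lambda_n(A_k^*A_k).
$$

The operators $a_\nu^*$ and $a_\nu$ act on vector valued polynomials
componentwise, and (\ref{eq:number}) remains valid. Since multiplication
of polynomials is commutative,
\begin{equation}\label{eq:commute}
  A_{k+1}a_\nu^*=a_\nu^*A_k,\qquad \nu=1,\ldots,N.
\end{equation}
In particular the injective map $a_1^*$ sends the range of $A_k$ into the
range of $A_{k+1}$. The map $g\mapsto g\psi_1$ is injective as well, and
hence
\begin{equation}\label{eq:rank}
  \rank A_{k+1}\geq\rank A_k\geq d_k\geq k+1.
\end{equation}

\section{The Main Theorem for the Cloning Channels}\label{sec:main}

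Inequality (\ref{eq:LS}) compares two outputs of equal trace. Our main
result determines the Schatten norms that can take the place of the
trace. The traces below are over $\cH_{M+k}$.

\begin{thm}[{\bf Main Theorem: Outputs of Equal Schatten Norm}]
  \label{thm:main}
  Let $M,k\geq1$ and $0<p\leq\infty$.

  {\rm(a)} If $N=2$, or if $p=\infty$, then
  \begin{equation}\label{eq:main}
    \Tr f\left(\frac{\cT^k(\rho)}{\|\cT^k(\rho)\|_p}\right)\geq
    \Tr f\left(\frac{\cT^k(\rho_0)}{\|\cT^k(\rho_0)\|_p}\right)
  \end{equation}
  for every density matrix $\rho$ on $\cH_M$ and every $f\in\cF_p$. If
  $f(t^{1/p})$ is strictly concave, or $p=\infty$ and $f$ is strictly
  increasing, equality holds if and only if $\rho$ is a coherent state.

  {\rm(b)} If $N\geq3$, $M\geq2$ and $p\notin\{1,\infty\}$, then
  (\ref{eq:main}) fails for some density matrix $\rho$ and some
  $f\in\cF_p$.
\end{thm}

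The case $p=1$ of (\ref{eq:main}) is (\ref{eq:LS}). For $M\geq2$,
therefore, (\ref{eq:main}) holds for all $\rho$ and all $f\in\cF_p$ if
and only if $N=2$ or $p\in\{1,\infty\}$.

Part (b) is proved in Section~\ref{sec:fail}. Part (a) is a consequence
of the following stronger statement about individual eigenvalues.

\begin{thm}[{\bf Coherent States Minimize Eigenvalue Ratios}]
  \label{thm:ratio}
  Let $M,k\geq1$, let $\rho$ be a density matrix on $\cH_M\otimes\cK$,
  and put $\lambda_n=\lambda_n((\cT^k\otimes\id)(\rho))$ and
  $\lambda_n^0=\lambda_n(\cT^k(\rho_0))$. Then, for every $N\geq2$,
  \begin{equation}\label{eq:top}
    \frac{\lambda_n}{\lambda_1}\geq\frac{\lambda_n^0}{\lambda_1^0}
    \qquad\text{for all } n\geq1.
  \end{equation}
  If $N=2$, then moreover
  \begin{equation}\label{eq:step}
    \frac{\lambda_1}{\lambda_1^0}\leq\frac{\lambda_2}{\lambda_2^0}
    \leq\cdots\leq\frac{\lambda_{k+1}}{\lambda_{k+1}^0}.
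  \end{equation}
\end{thm}

In view of (\ref{eq:coherent}) these are the inequalities
(\ref{eq:introtop}) and (\ref{eq:introstep}). Although they involve a
single value of $k$, we prove them by keeping $\rho$ fixed and comparing
different values of $k$. The first lemma relates $k$ to $k+1$.

\begin{lm}\label{lm:cut}
  For all $N\geq2$, $k\geq0$ and $n\geq1$,
  \begin{equation}\label{eq:lower}
    s_{n+1}(k+1)\geq s_n(k).
  \end{equation}
  If $(n-1)(N-1)\leq k$, then also
  \begin{equation}\label{eq:upper}
    s_n(k+1)\leq\left(1+\frac{M}{k+1-(n-1)(N-1)}\right)s_n(k).
  \end{equation}
\end{lm}

\begin{proof}
  Abbreviate $s_j=s_j(k)$ and $s_i'=s_i(k+1)$. The singular value
  decomposition provides orthonormal bases $v_1,v_2,\ldots$ of
  $\cH_k\otimes\C^R$ and $w_1,w_2,\ldots$ of $\cH_{M+k}\otimes\cK$, both
  continued by zero vectors, such that
  $$
  A_kv_j=\sqrt{s_j}\,w_j,\qquad A_k^*w_j=\sqrt{s_j}\,v_j
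  \qquad\text{for all } j\geq1.
  $$
  Choose $v_i'$ and $w_i'$ in the same way for $A_{k+1}$, and set
  $$
  B_{ij}=\sum_{\nu=1}^N|\langle v_i'|a_\nu^*v_j\rangle|^2,\qquad
  C_{ij}=\sum_{\nu=1}^N|\langle w_i'|a_\nu^*w_j\rangle|^2.
  $$
  The matrix element of (\ref{eq:commute}) between $w_i'$ and $v_j$ reads
  $\sqrt{s_i'}\,\langle v_i'|a_\nu^*v_j\rangle
  =\sqrt{s_j}\,\langle w_i'|a_\nu^*w_j\rangle$. Thus
  \begin{equation}\label{eq:balance}
    s_i'B_{ij}=s_jC_{ij}\qquad\text{for all } i,j.
  \end{equation}
  Parseval's identity and (\ref{eq:number}) give the row and column sums
  \begin{align*}
    \sum_jB_{ij}&=k+1, &\sum_jC_{ij}&=M+k+1
    &&\text{if } i\leq\rank A_{k+1},\\
    \sum_iB_{ij}&=k+N, &\sum_iC_{ij}&=M+k+N
    &&\text{if } j\leq\rank A_k.
  \end{align*}

  Let $1\leq m\leq\rank A_{k+1}$ and $0\leq\ell\leq\rank A_k$. We add the
  first $m$ rows and subtract the first $\ell$ columns. With
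  $J=m(k+1)-\ell(k+N)$ the result is
  \begin{align}
    \sum_{i\leq m,\ j>\ell}B_{ij}-\sum_{i>m,\ j\leq\ell}B_{ij}&=J,
    \label{eq:fluxB}\\
    \sum_{i\leq m,\ j>\ell}C_{ij}-\sum_{i>m,\ j\leq\ell}C_{ij}
    &=J+M(m-\ell).\label{eq:fluxC}
  \end{align}
  Now take numbers $t$ and $t'$ with $s_{\ell+1}\leq t\leq s_\ell$ (where
  $s_0=\infty$) and $s_{m+1}'\leq t'\leq s_m'$. For $i\leq m$ and
  $j>\ell$ we get from (\ref{eq:balance}) that
  $$
  tC_{ij}\geq s_jC_{ij}=s_i'B_{ij}\geq t'B_{ij}.
  $$
  For $i>m$ and $j\leq\ell$ both inequalities are reversed. Comparing
  (\ref{eq:fluxB}) with (\ref{eq:fluxC}) term by term, we conclude that
  \begin{equation}\label{eq:cut}
    t\,\bigl(J+M(m-\ell)\bigr)\geq t'J.
  \end{equation}

  To prove (\ref{eq:lower}) we may assume that $s_n>0$. By
  (\ref{eq:rank}) we can then choose $m=\ell=n$, $t=s_n$ and
  $t'=s_{n+1}'$. Here $J=-n(N-1)<0$, so (\ref{eq:cut}) says that
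  $t\leq t'$.

  In (\ref{eq:upper}) we have $n\leq k+1$. By (\ref{eq:rank}) we can
  choose $m=n$, $\ell=n-1$, $t=s_n$ and $t'=s_n'$. This time
  $J=k+1-(n-1)(N-1)>0$, and (\ref{eq:cut}) says that $t'\leq(1+M/J)t$.
\end{proof}

For $N\geq3$ the coherent eigenvalues are degenerate, and
(\ref{eq:lower}) does not produce enough large eigenvalues. The second
lemma supplies the right number.

\begin{lm}\label{lm:trial}
  For all $N\geq2$ and $\ell,j\geq0$,
  $$
  s_{d_j}(\ell+j)\geq s_1(\ell).
  $$
\end{lm}

\begin{proof}
  Let $\sigma=\|A_\ell\|=\sqrt{s_1(\ell)}>0$, and choose unit vectors $v$
  and $w$ with $A_\ell v=\sigma w$ and $A_\ell^*w=\sigma v$.

  For a scalar homogeneous polynomial $q$, let $D_q$ be the adjoint of
  multiplication by $q$. It lowers degrees by $m=\deg q$. We claim that
  \begin{equation}\label{eq:deriv}
    \|D_qv\|\leq\|D_qw\|.
  \end{equation}
  If $m>\ell$, the left side is zero. If $m\leq\ell$, then
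  (\ref{eq:commute}) gives $A_\ell(qg)=qA_{\ell-m}g$, and by taking
  adjoints we find
  $$
  \sigma D_qv=D_qA_\ell^*w=A_{\ell-m}^*D_qw.
  $$
  By (\ref{eq:lower}) we have $s_1(k+1)\geq s_2(k+1)\geq s_1(k)$ for
  every $k$. Hence $\|A_{\ell-m}\|\leq\sigma$, and (\ref{eq:deriv})
  follows.

  For $h\in\cH_j$ and any vector valued polynomial $g$ one has the normal
  ordering identity
  \begin{equation}\label{eq:NS}
    \|hg\|^2=\sum_{|\gamma|\leq j}\frac1{\gamma!}
    \|D_{\partial^\gamma h}\,g\|^2,
  \end{equation}
  which is recalled in the appendix. Applying (\ref{eq:deriv}) to each
  term, we get $\|hv\|\leq\|hw\|$. Therefore
  $$
  \|A_{\ell+j}(hv)\|=\|hA_\ell v\|=\sigma\|hw\|\geq\sigma\|hv\|
  \qquad\text{for all } h\in\cH_j.
  $$
  The map $h\mapsto hv$ is injective, so these vectors form a subspace of
  dimension $d_j$. By the min-max principle $A_{\ell+j}^*A_{\ell+j}$ has
  at least $d_j$ eigenvalues that are not less than $\sigma^2$.
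\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
  Recall that $\lambda_n=k!\,s_n(k)$. Inequality (\ref{eq:top}) is
  trivial for $n>d_k$, so let $d_{j-1}<n\leq d_j$ with $0\leq j\leq k$.
  We use Lemma~\ref{lm:trial} with $\ell=k-j$, and then we apply
  (\ref{eq:upper}) to the largest eigenvalue $j$ times. This gives
  $$
  s_n(k)\geq s_{d_j}(k)\geq s_1(k-j)\geq
  s_1(k)\prod_{i=0}^{j-1}\frac{k-i}{M+k-i}.
  $$
  By (\ref{eq:coherent}) the product equals $\lambda_n^0/\lambda_1^0$.

  Let $N=2$ and $1\leq n\leq k$. Both parts of Lemma~\ref{lm:cut} apply
  with $k-1$ in place of $k$, and yield
  $$
  s_{n+1}(k)\geq s_n(k-1)\geq\frac{k+1-n}{M+k+1-n}\,s_n(k).
  $$
  Since now $\lambda_n^0=k!\binom{M+k+1-n}{M}$, the fraction on the right
  is $\lambda_{n+1}^0/\lambda_n^0$. This proves (\ref{eq:step}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  We use Theorem~\ref{thm:ratio} with $\cK=\C$. For $p=\infty$ apply the
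  nondecreasing function $f$ to (\ref{eq:top}) and sum over
  $n\leq d_{M+k}$.

  For $N=2$ and $p<\infty$ consider the nonincreasing probability vectors
  \begin{equation}\label{eq:xy}
    x_n=\frac{\lambda_n^p}{\sum_i\lambda_i^p},\qquad
    y_n=\frac{(\lambda_n^0)^p}{\sum_i(\lambda_i^0)^p},\qquad
    1\leq n\leq d_{M+k}.
  \end{equation}
  By (\ref{eq:step}) the ratio $x_n/y_n$ is nondecreasing for
  $n\leq k+1$, and $y_n=0$ for $n>k+1$. So there is an index up to which
  $x_n\leq y_n$ and after which $x_n\geq y_n$. As the two sums agree, it
  follows that $\sum_{n\leq m}x_n\leq\sum_{n\leq m}y_n$ for every $m$,
  that is, $y$ majorizes $x$. Karamata's inequality \cite{MOA} for the
  concave function $f(t^{1/p})$ is (\ref{eq:main}).

  Suppose that equality holds for a function $f$ as in the second
  sentence of (a). Then $x=y$ if $p<\infty$, and (\ref{eq:top}) is an
  equality for every $n$ if $p=\infty$. In both cases the sequences
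  $\lambda_n$ and $\lambda_n^0$ are proportional. They have the same sum,
  so they are equal. For $M\geq2$ the strict form of (\ref{eq:LS}) shows
  that $\rho$ is coherent. For $M=1$ we note that
  $\lambda_1\leq\|\rho\|_\infty\lambda_1^0$ by (\ref{eq:T}). Thus $\rho$
  is pure, and all pure states on $\cH_1$ are coherent. Conversely, all
  coherent states have the same output spectrum, because $\cT^k$ commutes
  with the group action.
\end{proof}

The choices $f(t)=-t^q\in\cF_p$ and $f(t)=t^p\in\cF_\infty$ give sharp
inequalities between different norms of the same output.

\begin{cl}[Ratios of Schatten Norms]\label{cl:norms}
  Let $M,k\geq1$ and $0<p<q\leq\infty$, and suppose that $N=2$ or
  $q=\infty$. For every density matrix $\rho$ on $\cH_M$,
  \begin{equation}\label{eq:norms}
    \frac{\|\cT^k(\rho)\|_q}{\|\cT^k(\rho)\|_p}\leq
    \frac{\|\cT^k(\rho_0)\|_q}{\|\cT^k(\rho_0)\|_p},
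  \end{equation}
  with equality only for coherent states.
\end{cl}

To express this in terms of entropy, let $\Delta_p$ be the R\'enyi
entropy of order $p$ of $\widehat\cT^k(\rho)$ minus that of
$\widehat\cT^k(\rho_0)$. Inequality (\ref{eq:LS}) gives $\Delta_p\geq0$,
which fixes the sign of $(1-1/p)\Delta_p$ on each side of $p=1$. The
corollary says that for $N=2$ this function of $p$ is nondecreasing on
all of $(0,\infty]$, and that for every $N$ it is largest at $p=\infty$.

The reference system in Theorem~\ref{thm:ratio} lets us treat the
measure-and-prepare map $\cW_k$ of \cite{Ch,LS2} as well. The operator
$\cW_k(\rho)$ acts on $\cH_k$, and its nonzero eigenvalues are those of
the matrix
$\Tr(\rho\,a_{i_1}\cdots a_{i_k}a^*_{j_k}\cdots a^*_{j_1})$. If
$\Phi\in\cH_M\otimes\cK$ is a purification of $\rho$, this is the Gram
matrix of the vectors $a^*_{j_k}\cdots a^*_{j_1}\Phi$. It therefore has
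the same nonzero eigenvalues as
$(\cT^k\otimes\id)(|\Phi\rangle\langle\Phi|)$. Since (\ref{eq:main}) was
deduced from (\ref{eq:top}) and (\ref{eq:step}) alone, we obtain the
following.

\begin{cl}[The Measure-and-Prepare Channel]
  For every density matrix $\rho$ on $\cH_M$ the eigenvalues of
  $\cW_k(\rho)$ satisfy (\ref{eq:top}) and, if $N=2$, also
  (\ref{eq:step}). Inequalities (\ref{eq:main}) and (\ref{eq:norms}) hold
  with $\cW_k$ in place of $\cT^k$ in the cases covered by
  Theorem~\ref{thm:main}(a) and Corollary~\ref{cl:norms}.
\end{cl}

\section{The Remaining Exponents for $N\geq3$}\label{sec:fail}

When there is a third variable, the input can be changed without moving
the last of the $d_k$ leading eigenvalues. This is the source of both
counterexamples below.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  Define $x_n$ and $y_n$ by (\ref{eq:xy}), and let $d=d_k$ and
  $Z=\Tr(\cT^k(\rho_0)/k!)^p$. By (\ref{eq:coherent}) we have $y_d=1/Z$
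  and $y_n=0$ for $n>d$. It is enough to find $\rho$ with
  \begin{equation}\label{eq:tail}
    \sum_{n\geq d}x_n<\frac1Z.
  \end{equation}
  Indeed, for $f(t)=\min\{t^p,1/Z\}$, which belongs to $\cF_p$, the right
  side of (\ref{eq:main}) is $d/Z$, while the left side is at most
  $(d-1)/Z+\sum_{n\geq d}x_n$.

  Let $\rho_1$ be the projection onto $z_1^{M-1}z_2$. By
  (\ref{eq:monomial}) the operator $\cT^k(\rho_1)/k!$ is diagonal, with
  entries $\binom{\alpha_1}{M-1}\alpha_2$.

  For $0<p<1$ we take $\rho=\rho_1$. Exactly $d$ of the entries are
  nonzero. They are integers, and the one at $z_1^{M-1}z_2z_3^k$ equals
  $1$. The left side of (\ref{eq:tail}) is thus
  $1/\Tr(\cT^k(\rho_1)/k!)^p$. Since $M\geq2$, the state $\rho_1$ is not
  coherent. The strict form of (\ref{eq:LS}) for the function $t^p$ shows
  that this trace exceeds $Z$.

  For $1<p<\infty$ we take
  $\rho=(\rho_0+\varepsilon\rho_1)/(1+\varepsilon)$ with small
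  $\varepsilon>0$. Up to a common factor the output eigenvalues are
  $$
  \binom{\alpha_1}{M}+\varepsilon\binom{\alpha_1}{M-1}\alpha_2,
  \qquad|\alpha|=M+k.
  $$
  The $d$ entries with $\alpha_1\geq M$ are at least $1$, and the one at
  $z_1^Mz_3^k$ equals $1$. All other entries are $O(\varepsilon)$. No
  entry is smaller than it is at $\varepsilon=0$, and the one at
  $z_1^{M+k-1}z_2$, which is at least $1$ at $\varepsilon=0$, has
  increased by at least $\varepsilon$. Consequently
  $$
  \sum_{n\geq d}x_n\leq\frac{1+O(\varepsilon^p)}{Z+p\varepsilon},
  $$
  which is less than $1/Z$ for small $\varepsilon$ because $p>1$.
\end{proof}

The counterexample for $p>1$ is a mixed state. We do not know whether
(\ref{eq:main}) holds for all pure states when $N\geq3$ and $1<p<\infty$.

The restriction to $q=\infty$ in Corollary~\ref{cl:norms} cannot be
dropped for general $N$ either. Let $M=k=1$ and
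$\rho=(\rho_0+\rho_1)/2$. By (\ref{eq:monomial}),
$$
R_p:=\frac{\Tr(2\cT^1(\rho))^p}{\Tr(\cT^1(\rho_0))^p}
=\frac{3\cdot2^p+2(N-2)}{2^p+N-1}.
$$
For $p=4L$ and $q=6L$, inequality (\ref{eq:norms}) would say that
$R_{6L}^2\leq R_{4L}^3$. But if $N=2^{5L}$ and $L\to\infty$, the left
side tends to $9$ and the right side to $8$.

\section{The Semiclassical and Glauber Limits}\label{sec:limits}

We first fix $M$ and let $k\to\infty$. For a density matrix $\rho$ on
$\cH_M$ put
$$
X_k=\frac{M!}{(M+k)!}\cT^k(\rho)=P_{M+k}(\rho\otimes I)P_{M+k}.
$$
Then $0\leq X_k\leq I$, and the expectation value of $X_k$ in
$\otimes^{M+k}u$ is $Q_\rho(u)$. We need the following standard limit, of
which we include the short proof.

\begin{lm}\label{lm:szego}
  For every continuous function $f$ on $[0,1]$,
  $$
  \lim_{k\to\infty}\frac1{d_{M+k}}\Tr f(X_k)=\int f(Q_\rho(u))\,du.
  $$
\end{lm}

\begin{proof}
  Write $\rho(\otimes^Mu)=Q_\rho(u)\otimes^Mu+\chi$, where $\chi$ is
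  orthogonal to $\otimes^Mu$ and $\|\chi\|\leq1$. We claim that
  \begin{equation}\label{eq:variance}
    \bigl\|(X_k-Q_\rho(u))(\otimes^{M+k}u)\bigr\|^2
    =\bigl\|P_{M+k}\bigl(\chi\otimes(\otimes^ku)\bigr)\bigr\|^2
    \leq\frac{M}{M+k}.
  \end{equation}
  For the inequality we may rotate $u$ to $(1,0,\ldots,0)$. Then $\chi$
  is a combination of monomials $z^\alpha$ with $\alpha_1\leq M-1$. Their
  images are orthogonal, and their squared norms are multiplied by
  $\binom{\alpha_1+k}{k}/\binom{M+k}{k}\leq M/(M+k)$.

  If $f$ has Lipschitz constant $C$, it follows from (\ref{eq:variance})
  that the expectation value of $f(X_k)$ in $\otimes^{M+k}u$ differs from
  $f(Q_\rho(u))$ by at most $C\sqrt{M/(M+k)}$. By Schur's lemma the
  integral of this expectation value over $u$ is $\Tr f(X_k)/d_{M+k}$.
  This proves the lemma for Lipschitz $f$, and uniform approximation
  gives the general case.
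\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
  Let $X_k^0$ be the operator $X_k$ for $\rho=\rho_0$. We have
  $\|X_k^0\|_\infty=1=\|Q_{\rho_0}\|_{L^\infty}$ and
  $\|X_k\|_\infty\geq\|Q_\rho\|_{L^\infty}$. For nondecreasing $f$,
  Theorem~\ref{thm:main} therefore gives
  $$
  \Tr f\bigl(X_k/\|Q_\rho\|_{L^\infty}\bigr)\geq
  \Tr f\bigl(X_k/\|X_k\|_\infty\bigr)\geq\Tr f(X_k^0),
  $$
  and the case $p=\infty$ follows from Lemma~\ref{lm:szego}.

  Let $N=2$ and $p<\infty$, and put $c_k=d_{M+k}^{-1/p}\|X_k\|_p$ and
  $c_k^0=d_{M+k}^{-1/p}\|X_k^0\|_p$. The class $\cF_p$ is invariant under
  dilations, so Theorem~\ref{thm:main} gives
  $\Tr f(X_k/c_k)\geq\Tr f(X_k^0/c_k^0)$. By Lemma~\ref{lm:szego},
  $c_k\to\|Q_\rho\|_{L^p}>0$ and $c_k^0\to\|Q_{\rho_0}\|_{L^p}>0$. Since
  $f$ is uniformly continuous on bounded intervals, a second application
  of the lemma finishes the proof.
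\end{proof}

If $M$ grows in proportion to $k$, the limit is again a quantum channel,
and the bounds on individual eigenvalues survive. Let $|\alpha\rangle$,
$\alpha\in\N_0^m$, be the occupation number basis for $m$ bosonic modes,
and let $0<r<1$. The quantum-limited Gaussian amplifier with gain
$1/(1-r)$ is $\cA_r(\rho)=\sum_{\beta\in\N_0^m}K_\beta\rho K_\beta^*$,
where
$$
K_\beta|\alpha\rangle=
\left[\frac{(\alpha+\beta)!}{\alpha!\,\beta!}\,
  (1-r)^{|\alpha|+m}r^{|\beta|}\right]^{1/2}|\alpha+\beta\rangle.
$$
The output of the vacuum, or of any Glauber state, has eigenvalues
$(1-r)^mr^{|\beta|}$. It majorizes all other outputs, by the theorem of
Mari, Giovannetti and Holevo \cite{MGH,GHM}.

\begin{cl}[The Gaussian Amplifier]
  For every density matrix $\rho$ on $m$ modes and all $j\geq0$,
  $$
  \lambda_n(\cA_r(\rho))\geq r^j\lambda_1(\cA_r(\rho))
  \qquad\text{if } n\leq\binom{j+m}{m}.
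  $$
  For $m=1$ we have $\lambda_{n+1}(\cA_r(\rho))\geq
  r\lambda_n(\cA_r(\rho))$ for all $n\geq1$.
\end{cl}

\begin{proof}
  The eigenvalues of $\cA_r(\rho)$ depend continuously on $\rho$ in trace
  norm, so we may assume that $\rho$ has finitely many nonzero matrix
  elements. Let $N=m+1$, and embed each space $\cH_M$ in the space of $m$
  modes by letting $|\alpha\rangle$ stand for the normalized monomial
  with exponents $(M-|\alpha|,\alpha)$. For large $M$ the state $\rho$
  lives on $\cH_M$. By (\ref{eq:T}) the channel $\widehat\cT^k$ has Kraus
  operators, indexed by $|\beta|\leq k$, that send $|\alpha\rangle$ to
  $$
  \left[\frac{(\alpha+\beta)!}{\alpha!\,\beta!}
    \binom{M+k-|\alpha|-|\beta|}{k-|\beta|}\Big/\binom{M+k+m}{k}
  \right]^{1/2}|\alpha+\beta\rangle.
  $$
  If $M,k\to\infty$ with $k/(M+k)\to r$, this tends to
  $K_\beta|\alpha\rangle$. Hence every matrix element of
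  $\widehat\cT^k(\rho)$ tends to that of $\cA_r(\rho)$. Weak convergence
  of density matrices to a density matrix implies convergence in trace
  norm \cite[Chapter~2]{Si}, so the eigenvalues converge. It remains to
  pass to the limit in (\ref{eq:introtop}) and (\ref{eq:introstep}).
\end{proof}

\appendix
\section{The Normal Ordering Identity}

Identity (\ref{eq:NS}) is due to Newman and Shapiro \cite{NS}. It is also
the source of the decomposition of the measure-and-prepare channel in
\cite{Ch,LS2}. By Leibniz's rule,
$$
a^\alpha(a^*)^\beta=\sum_\gamma\frac1{\gamma!}\,
\frac{\beta!}{(\beta-\gamma)!}(a^*)^{\beta-\gamma}\,
\frac{\alpha!}{(\alpha-\gamma)!}\,a^{\alpha-\gamma},
$$
where the sum is over the multi-indices with $\gamma\leq\alpha$ and
$\gamma\leq\beta$. Let $h=\sum_\beta h_\beta z^\beta$. We multiply by
$\overline{h_\alpha}h_\beta$ and sum over $\alpha$ and $\beta$. Since
$D_h=\sum_\alpha\overline{h_\alpha}a^\alpha$, the result is
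$$
D_hD_h^*=\sum_\gamma\frac1{\gamma!}\,
D_{\partial^\gamma h}^*D_{\partial^\gamma h}.
$$
The operator $D_h^*$ is multiplication by $h$. Taking the expectation
value in each component of $g$ and adding, we obtain (\ref{eq:NS}).
\hfill\qedsymbol

\end{document}
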